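\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\Isom{\mathrm{Isom}}

\begin{document}

\title{Maximally Symmetric Link Complements in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cusped hyperbolic manifold is maximally symmetric if no cusped manifold of the same dimension has more isometries per unit volume. We prove that exactly one maximally symmetric hyperbolic 4-manifold is a link complement in a manifold homeomorphic to $S^4$. It has 3840 isometries, and the link consists of ten tori. No hyperbolic link complement in dimension four has more isometries, and no hyperbolic link of tori has more components. The manifold is also the unique smallest maximally symmetric cusped 4-manifold, so it is the counterpart of the minimally twisted 5-component chain link. We further show that no regular tessellation by ideal 24-cells is a link complement. The proofs use no computer calculation.
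\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How symmetric can a hyperbolic link complement be? In dimension three, G\"orner \cite{G} showed that between 19 and 21 link complements are regular tessellations by ideal Platonic solids. Eight of them are made of tetrahedra, and these are the link complements with the largest possible number of orientation-preserving isometries per unit volume. This paper answers the corresponding questions in dimension four.

\subsection{Examples of Known Hyperbolic Links}

The smallest of G\"orner's manifolds is the complement of the minimally twisted 5-component chain link. Any three of its cusps are joined by a pair of pants. In particular, each longitude cobounds a pair of pants with two meridians, so killing the meridians kills every peripheral subgroup. We will find the same mechanism one dimension higher.

Hyperbolic link complements in $S^4$ are scarce, because they all have the same volume. The first was found by Ivan\v{s}i\'c \cite{I}. It is the complement of five tori and double covers one of the 24-cell manifolds of Ratcliffe and Tschantz \cite{RT}. Ivan\v{s}i\'c, Ratcliffe and Tschantz \cite{IRT} obtained further links of tori and Klein bottles from that census. Martelli \cite{M} described the five tori explicitly and showed that they behave like the Borromean rings. The link constructed here plays the role of the 5-component chain link.

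Our method has standard ingredients. We obtain the manifold by colouring a right-angled polytope, as in \cite{M}. We recognize the sphere from its fundamental group and Euler characteristic, as in \cite{I}. We organize the classification by the lattice at a cusp, as in \cite{G}. We do not claim that the manifold itself is new: Felikson and Tumarkin \cite{FT} obtained from quiver mutations a ten-cusped 4-manifold of Euler characteristic 2 with an action of the Weyl group of type $D_5$, and it is presumably the same. What we add is that it is a link complement and that it is unique.

\subsection{Remarks}

Following \cite{I,IRT}, a \emph{link complement} means the complement of a smooth closed surface in a smooth manifold homeomorphic to $S^4$. We do not determine whether our sphere has the standard smooth structure. All isometries are counted, including those that reverse orientation, and they need not extend to the sphere. The two three-dimensional cases left open in \cite{G} are not settled here.

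\section{Main Theorem and Overview}

Hyperbolic manifolds are assumed complete, connected and of finite volume. We use the following results.
\begin{enumerate}[(A)]
\item The Gauss--Bonnet formula: a hyperbolic 4-manifold or orbifold $\M$ has volume $\frac{4\pi^2}{3}\chi(\M)$; see \cite{RT}.
\item Hild and Kellerhals \cite{HK}: every non-compact hyperbolic 4-orbifold has volume at least $\pi^2/1440$, and exactly one has this volume.
\item Freedman \cite{F}: a closed simply connected smooth 4-manifold with Euler characteristic 2 is homeomorphic to $S^4$.
\item Garland and Raghunathan \cite{GR}: $H^1(K;\mathfrak{so}(4,1))=0$ for every lattice $K\subset\Isom^+(\H^4)$.
\end{enumerate}
By (A) and (B), every cusped hyperbolic 4-manifold satisfies
\begin{equation}\label{eq:hurwitz}
|\Isom(\M)|\le 1920\,\chi(\M).
\end{equation}

\begin{definition}
A cusped hyperbolic 4-manifold is {\bf maximally symmetric} if equality holds in \eqref{eq:hurwitz}.
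\end{definition}

The only regular tessellation of $\H^4$ by ideal polytopes is $\{3,4,3,4\}$, whose cells are right-angled 24-cells \cite{C}. Let $\Delta^+$ be its group of orientation-preserving symmetries.

\begin{definition}
A hyperbolic 4-manifold is a {\bf regular tessellation} if it is the quotient of $\H^4$ by a torsion-free normal subgroup of $\Delta^+$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a maximally symmetric hyperbolic 4-manifold $\T$ with the following properties.
\begin{enumerate}
\item $\T$ is the complement of a link of ten tori.
\item Every other maximally symmetric cusped hyperbolic 4-manifold has larger volume and is not a link complement. In particular, $\T$ has $3840$ isometries, and every other hyperbolic link complement in dimension four has fewer.
\item No link of more than ten tori has hyperbolic complement.
\end{enumerate}
Moreover, no four-dimensional regular tessellation is a link complement.
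\end{theorem}

Table~\ref{table:lattices} lists the cases that arise in the proof of (2).

\begin{table}[h]
\caption{Candidate cusp lattices for a maximally symmetric manifold with $\chi\le2$, in the notation of Section~\ref{sec:lattices}.}\label{table:lattices}
\begin{tabular}{c|c|l}
lattice & index in $L_2$ & outcome\\ \hline\hline
$L_2$ & 1 & forces torsion\\ \hline
$2L_1$ & 4 & forces torsion\\ \hline
$2L_2$ & 8 & $\T$, with $\chi=2$ and 10 cusps\\ \hline
$2L_4$ & 16 & forces torsion
\end{tabular}
\end{table}

Section~\ref{sec:lattices} collects elementary facts about cusps. Section~\ref{sec:construction} constructs $\T$. Section~\ref{sec:slopes} describes its shortest slopes and the relations among them, and Section~\ref{sec:filling} uses these relations to find a simply connected Dehn filling. Section~\ref{sec:classification} contains the two classifications, and Section~\ref{sec:count} bounds the number of cusps.

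\section{Cusps and Cubic Lattices}\label{sec:lattices}

\begin{lemma}\label{lemma:necessary}
A hyperbolic link complement $\M$ is orientable and has $\chi(\M)=2$. Its fundamental group is generated by its cusp subgroups.
\end{lemma}

\begin{proof}
Each end is the product of a ray with a circle bundle over a component $F$ of the link, and its fundamental group is virtually $\Z^3$. Thus $\pi_1(F)$ is infinite and virtually abelian, so $\chi(F)=0$ and $\chi(\M)=\chi(S^4)=2$. By van Kampen's theorem, $\pi_1(\M)$ is generated by the conjugates of the meridians, and each of these lies in a cusp subgroup.
\end{proof}

Let $B$ be the group of the 48 signed permutation matrices of size three, and let $O\cong S_4$ be its rotation subgroup, so that $B=\{\pm I\}\times O$. Let $R_i\in O$ be the half-turn about the $i$-th coordinate axis. Every non-trivial normal subgroup of $O$ contains all three $R_i$. Hence every non-trivial normal subgroup of $B$ contains $R_1$ or $-I$. Put
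$$L_1=\Z^3,\qquad L_2=\{x\in\Z^3: x_1+x_2+x_3\text{ is even}\},\qquad L_4=\{x\in\Z^3:x_1\equiv x_2\equiv x_3\bmod 2\}.$$
The subscript is the index in $\Z^3$.

\begin{lemma}\label{lemma:lattices}
Every non-zero $O$-invariant subgroup $\Lambda\subset\Z^3$ is $kL_1$, $kL_2$ or $kL_4$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Since $\Lambda=-\Lambda$, it is $B$-invariant. Let $k>0$ generate the group of first coordinates of its elements, so that $\Lambda\subset k\Z^3$. Subtracting from a vector its image under a sign change shows that $2k\Z^3\subset\Lambda$. Thus $\Lambda/2k\Z^3$ is a non-zero $S_3$-invariant subspace of $\F_2^3$. There are three such subspaces, and they give the three lattices.
\end{proof}

\section{Construction of the Manifold}\label{sec:construction}

\subsection{The Right-Angled Polytope}

Give $\R^5$ a basis $f_1,\dots,f_5$ and the form $\langle f_i,f_j\rangle=\delta_{ij}-1$, which has signature $(4,1)$. For $\{i,j,k,l,m\}=\{1,\dots,5\}$ put
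$$n_{ij}=\tfrac12(f_i+f_j-f_k-f_l-f_m).$$
These are unit vectors with $\langle n_{ij},n_{ik}\rangle=0$ and $\langle n_{ij},n_{kl}\rangle=-1$. The inequalities $\langle x,n_{ij}\rangle\ge0$ define the well-known right-angled polytope $P\subset\H^4$ with ten facets \cite{RT,PV,M}.

We regard the facets $F_{ij}$ as the edges of the complete graph $K_5$. Two facets meet if and only if the corresponding edges share a vertex. The polytope has 30 two-dimensional faces, 30 edges and five finite vertices. It has five ideal vertices $f_1,\dots,f_5$, and $f_m$ lies on the six facets $F_{ij}$ with $m\notin\{i,j\}$.

Let $s_{ij}$ be the reflection in $F_{ij}$. These reflections generate the Coxeter group
$$W=\langle s_{ij}\mid s_{ij}^2,\ (s_{ij}s_{ik})^2\rangle,\qquad \chi(W)=1-\tfrac{10}2+\tfrac{30}4-\tfrac{30}8+\tfrac5{16}=\tfrac1{16}.$$
The group $S_5$ acts on $P$ by permuting the indices. The lattice $\Gamma=W\rtimes S_5$ has Euler characteristic $1/1920$, so $\H^4/\Gamma$ is the orbifold in (B).

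The points $f_m$ represent the five cusps of $W$. The stabilizer $W_m$ of $f_m$ is generated by the six $s_{ij}$ with $m\notin\{i,j\}$, and it is a product of three infinite dihedral groups.

A horosphere about $f_5$ meets $P$ in a cube. We identify this cube with $[0,1]^3$ so that $F_{12},F_{13},F_{14}$ lie on $x_1=0$, $x_2=0$, $x_3=0$. The opposite faces are $F_{34},F_{24},F_{23}$. Then
$$t_1=s_{12}s_{34},\qquad t_2=s_{13}s_{24},\qquad t_3=s_{14}s_{23}$$
are translations of length 2 along the coordinate axes. The reflections $s_{12},s_{13},s_{14}$ and the permutations of $\{2,3,4\}$ generate $B$. The permutation $(12)(34)$ acts by $x\mapsto(x_1,1-x_2,1-x_3)$. Hence the stabilizer of $f_5$ in $\Gamma$ is
\begin{equation}\label{eq:stabilizer}
\Gamma_5=W_5\rtimes S_4=L_2\rtimes B.
\end{equation}

\subsection{The Subgroup}

Define homomorphisms $\sigma_1,\dots,\sigma_5,\varepsilon\colon W\to\{\pm1\}$ by
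$$\sigma_m(s_{ij})=-1\iff m\in\{i,j\},\qquad\qquad \varepsilon(s_{ij})=-1.$$
Let $N$ be their common kernel. It is normal in $\Gamma$. The element $s_{12}s_{13}s_{23}$ has all $\sigma_m=1$ and $\varepsilon=-1$. It follows that
$$W/N=\{(\sigma_1,\dots,\sigma_5,\varepsilon):\sigma_1\cdots\sigma_5=1\},$$
a group of order 32. It also follows that the image of $W_m$ is the subgroup $\{\sigma_m=1\}$, which has index 2.

Identify the abelianization $W/W'=\F_2^{10}$ with the set of subgraphs of $K_5$. An element lies in $N$ if and only if its subgraph has even degree at every vertex and an even number of edges.

\begin{definition}
Let $\T=\H^4/N$.
\end{definition}

\begin{lemma}\label{lemma:manifold}
$\T$ is an orientable maximally symmetric manifold with $\chi(\T)=2$. It has ten cusps, each with cross-section a 3-torus, and
$$N\cap W_5=\{t_1^at_2^bt_3^c: a+b+c\text{ is even}\}=2L_2.$$
\end{lemma}

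\begin{proof}
A non-trivial element of finite order in $W$ is conjugate to a product of distinct commuting generators. Its subgraph consists of pairwise adjacent edges, so it is a star or a triangle. A star has a vertex of degree one, and a triangle has three edges. Hence $N$ is torsion-free.

The manifold is orientable because $N\subset\ker\varepsilon$, and $\chi(\T)=32/16=2$. The group $\Gamma/N$ has order 3840 and acts faithfully on $\T$, so equality holds in \eqref{eq:hurwitz}.

Since $NW_m$ has index 2 in $W$, two cusps lie over each $f_m$. The subgraphs of $K_4$ with even degrees and an even number of edges are the empty graph and the three 4-cycles. Each 4-cycle is a union of two of the three pairs $\{12,34\}$, $\{13,24\}$, $\{14,23\}$. This gives the formula for $N\cap W_5$. The other cusp subgroups are conjugate to this one in $\Gamma$.
\end{proof}

\begin{lemma}\label{lemma:peripheral}
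$N$ is generated by its cusp subgroups. Equivalently, $N$ is the normal closure of $2L_2$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $N_0\subset N$ be the subgroup generated by the cusp subgroups. It is normal in $\Gamma$. It contains $t_1^2=[s_{12},s_{34}]$, and therefore the commutator of any two generators. Thus $W'\subset N_0$. Every 4-cycle of $K_5$ misses a vertex, so $N_0/W'$ contains all 4-cycles.

The six triangles through the vertex 5 form a basis of the space of subgraphs with even degrees. The space $N/W'$ consists of the sums of an even number of them. Two of these triangles that share an edge add up to a 4-cycle, and any two are joined by a chain of such pairs. Hence the 4-cycles span $N/W'$, and $N_0=N$.
\end{proof}

\section{Slopes and Pairs of Pants}\label{sec:slopes}

For $w\in W$, the cusp of $\T$ represented by $wf_m$ depends only on $m$ and $\sigma_m(w)$. If $\sigma_m(w)=1$, we denote it by $m$ and call it \emph{positive}. Otherwise we denote it by $\bar m$ and call it \emph{negative}. In both cases $m$ is its \emph{index}. For any cusp $v$, we write $\bar v$ for the other cusp with the same index.

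A \emph{slope} is the $N$-conjugacy class, up to inversion, of a primitive element of a cusp subgroup. For $\{a,b,c,d,e\}=\{1,\dots,5\}$ put
$$x_c^{ab}=(s_{ad}s_{ae})(s_{bd}s_{be})\in N\cap W_c.$$
Both bracketed factors are involutions and are symmetric in $d$ and $e$. Therefore $x_c^{ba}=(x_c^{ab})^{-1}$, and
\begin{equation}\label{eq:pants}
x_c^{ab}\,x_a^{bc}\,x_b^{ca}=1.
\end{equation}
This is the relation given by a pair of pants joining three cusps. At $f_5$ we have
\begin{equation}\label{eq:roots}
\begin{aligned}
x_5^{12}&=t_2t_3, & x_5^{13}&=t_1t_3, & x_5^{14}&=t_1t_2,\\
x_5^{34}&=t_2t_3^{-1}, & x_5^{24}&=t_1t_3^{-1}, & x_5^{23}&=t_1t_2^{-1}.
\end{aligned}
\end{equation}
The first row is a basis of $N\cap W_5$, and $x_5^{ab}x_5^{bd}=x_5^{ad}$. By symmetry, for every $c$ the three elements $x_c^{ab}$ along the edges of any spanning tree of $K_5\setminus\{c\}$ form a basis of $N\cap W_c$.

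\begin{lemma}\label{lemma:conjugation}
Let $w,w'\in W$ satisfy $\sigma_c(w)=\sigma_c(w')$. The slope of $w'x_c^{ab}w'^{-1}$ equals that of $wx_c^{ab}w^{-1}$ if $\sigma_a\sigma_b$ takes the same value on $w$ and $w'$. Otherwise it equals that of $wx_c^{de}w^{-1}$.
\end{lemma}

\begin{proof}
By symmetry, take $(a,b,d,e,c)=(1,2,3,4,5)$. Write $w'=nwy$ with $n\in N$ and $y\in W_5$. Conjugation by a generator of $W_5$ inverts the $t_i$ in which that generator occurs and fixes the other two. By \eqref{eq:roots}, the generators $s_{12},s_{34}$ fix $x_5^{12}$ and $x_5^{34}$. The generators $s_{13},s_{14},s_{23},s_{24}$ exchange these two elements up to inversion. The latter four are exactly the generators of $W_5$ on which $\sigma_1\sigma_2=-1$.
\end{proof}

\begin{definition}
Let $u,v,v'$ be cusps with distinct indices $c,a,b$. Choose $w\in W$ such that $wf_c,wf_a,wf_b$ represent $u,v,v'$. We write $[u;v,v']$ for the slope of $wx_c^{ab}w^{-1}$. It lies on the cusp $u$.
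\end{definition}

Such a $w$ exists because any three of the signs $\sigma_m$ can be prescribed. By Lemma~\ref{lemma:conjugation}, the slope does not depend on the choice. It is symmetric in $v$ and $v'$.

\begin{lemma}\label{lemma:rules}
Let $u,v_1,v_2,v_3,v_4$ be cusps with distinct indices.
\begin{enumerate}[(i)]
\item If an odd number of the five cusps are negative, then $[u;v_1,v_2]=[u;v_3,v_4]$.
\item If an even number of them are negative, then the slopes $[u;v_i,v_j]$ along the edges of any spanning tree on $\{v_1,v_2,v_3,v_4\}$ generate the cusp subgroup of $u$.
\item If two of $[u;v_1,v_2]$, $[v_1;u,v_2]$, $[v_2;u,v_1]$ are trivial in a quotient of $N$, so is the third.
\end{enumerate}
\end{lemma}

\begin{proof}
Five cusps with distinct indices are the ideal vertices of one copy $wP$ if and only if an even number of them are negative. This gives (ii), by the remark after \eqref{eq:roots}.

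For (i), choose $w$ so that $wP$ has vertices $u,\bar v_1,v_2,v_3,v_4$. Choose $w'$ so that $w'P$ has $u,v_1,v_2$ among its vertices. Now apply the second case of Lemma~\ref{lemma:conjugation}.

Statement (iii) follows by conjugating \eqref{eq:pants}.
\end{proof}

\section{Proof That the Manifold Is a Link Complement}\label{sec:filling}

In this section, indices are taken modulo 5. Choose as meridians the ten slopes
\begin{equation}\label{eq:meridians}
\mu_i=[\,i\,;\,i+1,\ i+2\,],\qquad\qquad \bar\mu_i=[\,\bar i\,;\,i+1,\ \overline{i+2}\,].
\end{equation}
Truncate the cusps of $\T$. Attach a copy of $D^2\times T^2$ to each boundary 3-torus so that $\partial D^2$ goes to the meridian. The result is a closed smooth 4-manifold $X$ with $\chi(X)=2$. The complement in $X$ of the ten core tori is diffeomorphic to $\T$.

\begin{lemma}\label{lemma:filling}
$X$ is simply connected.
\end{lemma}

\begin{proof}
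The group $\pi_1(X)$ is the quotient of $N$ by the ten meridians. Say that a slope or a subgroup \emph{dies} if it is trivial in this quotient. By Lemma~\ref{lemma:peripheral}, it suffices to show that every cusp subgroup dies. We use the three rules of Lemma~\ref{lemma:rules}. Rule (i) gives a second name for each negative meridian:
\begin{equation}\label{eq:second}
\bar\mu_i=[\,\bar i\,;\,i-1,\ \overline{i-2}\,].
\end{equation}

\emph{Step 1.} Consider the cusps $\overline{i-1},\ i,\ \overline{i+1}$. Their slope on $\overline{i-1}$ is $\bar\mu_{i-1}$, by \eqref{eq:meridians}. Their slope on $\overline{i+1}$ is $\bar\mu_{i+1}$, by \eqref{eq:second}. By rule (iii), $[i;i-1,i+1]$ dies for every $i$.

\emph{Step 2.} Consider the cusps $i-2,\ i-1,\ i$. Their slope on $i-2$ is $\mu_{i-2}$, and their slope on $i-1$ dies by Step 1. Hence $[i;i-2,i-1]$ dies.

\emph{Step 3.} On the cusp $i$, the three slopes along the path
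$$i+2,\quad i+1,\quad i-1,\quad i-2$$
now die. By rule (ii), the subgroup of every positive cusp dies.

\emph{Step 4.} By Step 3 and rule (iii), $[\,\bar i;v,v']$ dies whenever $v$ and $v'$ are positive. Together with $\bar\mu_i$, this accounts for the three slopes on $\bar i$ along the path
$$\overline{i+2},\quad i+1,\quad i-1,\quad i-2.$$
Exactly two of the five cusps involved are negative. By rule (ii), the subgroup of every negative cusp dies.
\end{proof}

\section{Classification}\label{sec:classification}

\subsection{Maximally Symmetric Manifolds}

\begin{lemma}\label{lemma:unique}
$\T$ is the only maximally symmetric cusped hyperbolic 4-manifold with $\chi\le2$.
\end{lemma}

\begin{proof}
By (B), such a manifold is $\H^4/K$ for a torsion-free normal subgroup $K\subset\Gamma$ of index 1920 or 3840. Let $\Lambda\subset L_2$ be the lattice of translations in $K\cap\Gamma_5$. It is $B$-invariant.

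First we show that $(2,0,0)\notin\Lambda$. Otherwise $K$ contains $s_{12}s_{45}$ and $s_{45}s_{13}$, which are conjugate to $t_1$ under $S_5$. Their product $s_{12}s_{13}$ has order 2.

Next we show that $K\cap\Gamma_5=\Lambda$. The linear parts of the elements of $K\cap\Gamma_5$ form a normal subgroup of $B$. An element with linear part $-I$ has order 2. The commutator of an element with linear part $R_1$ and the translation by $(1,1,0)$ is a translation by $(0,\pm2,0)$, which we have just excluded. Hence this normal subgroup is trivial.

By \eqref{eq:stabilizer}, the image of $\Gamma_5$ in $\Gamma/K$ has order $48\,[L_2:\Lambda]$. Thus $[L_2:\Lambda]$ divides 80. Lemma~\ref{lemma:lattices} leaves the four lattices of Table~\ref{table:lattices}, and the first two contain $(2,0,0)$.

Suppose that $\Lambda=2L_4$. Then $K$ contains $t_1^2$, so it contains $W'$. It also contains $t_1t_2t_3$. Hence, for every $m$, it contains the product $y_m$ of the six generators of $W_m$. In $y_2y_3y_4y_5$, each $s_{1j}$ occurs three times and every other generator occurs twice. So $K$ contains $s_{12}s_{13}s_{14}s_{15}$, which has order 2.

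Therefore $\Lambda=2L_2$, and $N\subset K$ by Lemma~\ref{lemma:peripheral}. Suppose that $K\ne N$. Then $K/N$ is a central subgroup of order 2 in $\Gamma/N$. Since $S_5$ has trivial centre, its generator lies in $W/N$ and is fixed by $S_5$. The five signs $\sigma_m$ of this generator are equal and have product 1, so they are all 1. The generator is thus the class of $s_{12}s_{13}s_{23}$. This element has order 2, a contradiction.
\end{proof}

\subsection{The Case $\{3,4,3,4\}$}

\begin{lemma}\label{lemma:24cell}
No regular tessellation by ideal 24-cells is a link complement.
\end{lemma}

\begin{proof}
Use the upper half-space model, normalized so that the cells with a vertex at $\infty$ lie over the unit cubes of $\Z^3$. The stabilizer of $\infty$ in $\Delta^+$ is $\Z^3\rtimes O$. The reflection of the tessellation that reverses the edge from $0$ to $\infty$ is inversion in the unit sphere. Hence $\Delta^+$ contains $j\colon x\mapsto-x/|x|^2$.

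Suppose that $K$ is normal in $\Delta^+$ and that $\H^4/K$ is a link complement. A 24-cell has volume $4\pi^2/3$ and 576 rotations. By Lemma~\ref{lemma:necessary}, the manifold has two cells, so $[\Delta^+:K]=1152$. Let $\Lambda\subset\Z^3$ be the lattice of translations in $K$.

Let $v\in\Lambda$ be non-zero. The translation by $v$ and its conjugate by $j$ preserve the half-plane over $\R v$. They act on it by
$$\begin{pmatrix}1&|v|\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-|v|&1\end{pmatrix}.$$
The product has trace $2-|v|^2$ and cannot be elliptic. Hence $|v|\ge2$.

Suppose that the stabilizer of $\infty$ in $K$ is larger than $\Lambda$. Then $R_1$ is among its linear parts. Taking commutators with translations gives $2\Z^3\subset\Lambda$, and the bound $|v|\ge2$ gives $\Lambda=2\Z^3$. So the maps $x\mapsto R_1x+p$ in $K$ have $p$ in a single class modulo 2. This class is invariant under the quarter-turn about the first axis. Its first entry is odd, since $K$ is torsion-free. Thus $p\equiv(1,b,b)$ for some $b$. Multiply such a map by its two conjugates under cyclic permutation of the coordinates. The result is a translation congruent to $(1,1,1)$, a contradiction.

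The stabilizer is therefore $\Lambda$, and $24\,[\Z^3:\Lambda]$ divides 1152. In Lemma~\ref{lemma:lattices} this forces $k\le2$, while the bound $|v|\ge2$ excludes $k=1$. Hence $\Lambda\subset2\Z^3$.

The facets of the 24-cell can be coloured with three colours so that adjacent facets have different colours \cite{KM}. Opposite faces of a vertex cube then have the same colour. The colouring maps the reflection group of the 24-cell onto $(\Z/2)^3$. The kernel contains the lattice $2\Z^3$ at every ideal vertex, so it contains every cusp subgroup of $K$. By Lemma~\ref{lemma:necessary}, it contains $K$. The manifold would thus have at least eight cells, a contradiction.
\end{proof}

\section{The Number of Cusps}\label{sec:count}

The following inequality is a formal consequence of local rigidity. We include it to show that $\T$ is extremal.

\begin{lemma}\label{lemma:count}
Let $\M$ be an orientable hyperbolic 4-manifold with $c\ge1$ cusps, all of whose cross-sections are 3-tori. Then $c\le5\chi(\M)$.
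\end{lemma}

\begin{proof}
Truncate the cusps, and take cohomology with coefficients in the self-dual module $\g=\mathfrak{so}(4,1)$. We have $H^0(\M)=H^4(\M)=0$, and $H^1(\M)=0$ by (D). Duality gives $H^3(\M,\partial\M)=H^4(\M,\partial\M)=0$. Therefore restriction to the boundary is surjective in degree 2 and bijective in degree 3. Using duality on the boundary, we obtain
$$10\chi(\M)=\dim H^2(\M)-\dim H^3(\M)\ \ge\ \dim H^1(\partial\M)-\dim H^0(\partial\M).$$

Let $\Lambda\cong\Z^3$ be a cusp subgroup, and let $\n\subset\g$ be the corresponding algebra of translations. This algebra is its own centralizer, and its normalizer has dimension 7. Hence $\dim H^0(\Lambda;\g)=3$ and $\dim H^0(\Lambda;\g/\n)=4$. In the exact sequence
$$H^0(\Lambda;\g/\n)\to H^1(\Lambda;\n)\to H^1(\Lambda;\g),$$
the middle term is $\mathrm{Hom}(\Lambda,\n)$, of dimension 9. So $\dim H^1(\Lambda;\g)\ge5$, and $10\chi(\M)\ge2c$.
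\end{proof}

\section{Proof of Main Theorem}

By Lemma~\ref{lemma:manifold}, $\T$ is maximally symmetric. By Lemma~\ref{lemma:filling} and (C), the manifold $X$ is homeomorphic to $S^4$. This proves (1).

By Lemma~\ref{lemma:unique}, every other maximally symmetric cusped manifold has $\chi\ge3$. It therefore has larger volume than $\T$, and it is not a link complement by Lemma~\ref{lemma:necessary}. Every link complement other than $\T$ thus satisfies \eqref{eq:hurwitz} strictly, with $\chi=2$. This proves (2).

Statement (3) follows from Lemmas~\ref{lemma:necessary} and~\ref{lemma:count}. The last assertion is Lemma~\ref{lemma:24cell}. \qed

\section{Discussion}

\subsection{The Smooth Structure}

We identified $X$ by Freedman's theorem, which gives only a homeomorphism. We do not know whether $X$ is diffeomorphic to the standard sphere. The cell decomposition of $\T$ and the slopes \eqref{eq:meridians} are explicit, so a handle calculation may decide this.

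\subsection{Higher Dimensions}

In dimension four, the Euler characteristic fixes the volume of a link complement. This is what reduced each classification to a handful of cusp lattices. The only regular tessellation by ideal polytopes in higher dimensions is $\{3,3,3,4,3\}$ in $\H^5$ \cite{C}. There the Euler characteristic gives no restriction, and we do not know whether a quotient by a normal subgroup can be a link complement in $S^5$.

\end{document}
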